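# A universal bound on the echoes from rotating braneworld black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A braneworld black hole with a partially reflective horizon produces echoes. If it rotates, superradiance can make each echo stronger than the last. The tidal charge permits arbitrarily large $a/M$, and analytic control of this gain has been limited to low frequencies. For a massless scalar field on the brane, we prove that the fractional energy gain per echo is less than $e^{-\pi}\simeq4.3\%$, for every frequency, multipole, tidal charge and sub-extremal spin. We also determine the exact limit of the largest gain at large azimuthal number, which exceeds $2.5\%$. It follows that a membrane near the horizon which absorbs $5\%$ of the incident flux admits no growing mode, whereas $2.4\%$ absorption is not always enough. For Kerr, the result bounds the scalar reflection coefficient uniformly in the extremal limit.

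## 1 Introduction

Reflective structure just outside a horizon turns the late ringdown into a train of echoes [1, 2]. Dey, Chakraborty and Afshordi [3] argued from holography that black holes on a Randall–Sundrum brane should have such structure. For the static solution with tidal charge $Q$ [4], they obtained the echo time delay and, for $M\omega\ll1$, the scalar quasi-normal modes (QNMs).

Rotation changes the problem. A wave trapped between the membrane and the potential barrier can return with $1+Z$ times its energy, where $Z$ is the superradiant amplification factor. Without absorption this leads to the ergoregion instability [5]. For Kerr, the numerical maximum of $Z$ for scalars is about $0.4\%$, and Maggio, Pani and Ferrari found that this much absorption quenches the instability [6].

On the brane, Dey, Biswas and Chakraborty [7] extended [3] to rotation, using low-frequency matching and numerical examples. They found that the tidal charge weakens the amplification at fixed $a/M$. However, it also allows $a>M$. De Oliveira [8] found numerically, for $Q\le5M^2$, that near extremality the amplification increases with $Q$ and that its peak moves to higher multipoles. These studies leave open whether the gain is bounded, and hence whether any fixed nonzero reflectivity is safe for the whole family.

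The rigorous results known to us do not decide this, even for Kerr. The explicit bounds of Boonserm, Ngampitipan and Visser [9] grow with the multipole and diverge at the ends of the superradiant window. Dafermos, Rodnianski and Shlapentokh-Rothman [10] proved that the reflection coefficient of each sub-extremal Kerr black hole is bounded by some constant $S(a,M)$, and left open whether it stays finite as $a\to M$. Teixeira da Costa [11] obtained a bound uniform in $a$, but only on compact sets of frequency parameters that exclude the ends of the window.

In this paper we prove three results for the whole braneworld family, which includes Kerr and Kerr–Newman.

1. Every scalar mode has $Z<e^{-\pi}$; see Eq. (24).
2. The supremum of $Z$ at fixed azimuthal number $m$ tends, as $m\to\infty$, to a constant fixed by a quartic oscillator. This constant exceeds $1/40$; see Eq. (27).
3. If the reflectivity obeys $|\mathcal R|^2\le\mathcal R_{\max}^2<1/(1+e^{-\pi})$, there are no growing modes once the membrane is within an explicit distance of the horizon; see Eq. (28). This fails for some black holes if $|\mathcal R|^2\ge40/41$.

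The main step is to follow the outgoing solution along a complex line that ends between the two horizons. On this line it obeys a monotonicity inequality. Continuation through the horizon is an old device [12], and has recently been used to find reflection amplitudes at high frequency [13]. To our knowledge the inequality and the three results are new. No numerical computation is used.

Section 2 sets up the wave equation and bounds its separation constant. Section 3 describes the geometry and the membrane, and Section 4 expresses the echo spectrum through $Z$. Section 5 proves the first two results and Section 6 proves the third.

## 2 Scalar field in a stationary and axisymmetric spacetime

Consider the metric

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2)d\phi\big)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
$$

with $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=\Delta(r)$ and $a\ge0$. For $\Psi=e^{-i\omega t+im\phi}\Theta(\theta)R(r)$, the equation $\Box\Psi=0$ separates. Its radial part is

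$$
\Pi\equiv\Delta R',\qquad \Pi'=\Big(\lambda-\frac{K^2}{\Delta}\Big)R,\qquad K=\omega(r^2+a^2)-am. \tag{1}
$$

Put $x=\cos\theta$, $c=a\omega$ and $n=m-c$. Then $\lambda$ is an eigenvalue of the spheroidal operator, and

$$
\lambda\int_{-1}^1|\Theta|^2dx=\int_{-1}^1\Big[(1-x^2)|\Theta_x|^2+\frac{(n+cx^2)^2}{1-x^2}|\Theta|^2\Big]dx. \tag{2}
$$

We need lower bounds on $\lambda$ when $m\ge1$ and $0<c<m$. In this case $\Theta$ is real and vanishes at the poles. For a real polynomial $H$, expand $\int[(1-x^2)\Theta_x+H\Theta]^2dx/(1-x^2)\ge0$ and integrate by parts. This standard substitution gives

$$
\lambda\ge\inf_x\Big[H_x+\frac{(n+cx^2)^2-H^2}{1-x^2}\Big].
$$

We make three choices.

- For $H=0$, the bracket is at least $n^2$.
- For $H=2\sqrt{nc}\,x$, the numerator becomes $(n-cx^2)^2\ge0$.
- For $H=(3x+x^3)/4$, use $n+cx^2\ge x^2$. The bracket is then at least $3/4+x^2(3+x^2)/16$.

Thus, for every $\ell\ge m$,

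$$
\lambda\ge n^2,\qquad \lambda\ge p\equiv2\sqrt{nc},\qquad \lambda\ge\tfrac34. \tag{3}
$$

## 3 Rotating vacuum solution on the brane

### 3.1 Exact solution with tidal charge

The effective vacuum equations on the brane are solved by the above metric with [14]

$$
\Delta=r^2-2Mr+a^2-Q=(r-r_+)(r-r_-),\qquad r_\pm=M\pm b,\qquad b=\sqrt{M^2+Q-a^2}.
$$

The sign of $Q$ is that of [3], so $Q<0$ gives Kerr–Newman. We allow either sign and assume only $M>0$ and $b>0$. Then $|r_-|<r_+$, and $0<\Delta<r^2$ outside the horizon. The angular velocity and surface gravity are

$$
\Omega=\frac{a}{r_+^2+a^2},\qquad \kappa=\frac{b}{r_+^2+a^2}.
$$

In the superradiant window $0<\omega<m\Omega$, the function $K$ vanishes at a corotation radius $r_c>r_+$. In terms of this radius,

$$
K=\omega(r^2-r_c^2),\qquad n=\omega r_c^2/a,\qquad p=2\omega r_c. \tag{4}
$$

### 3.2 Boundary condition at the membrane

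Following [3], we place a membrane at $r_0=r_++\epsilon$. Its outgoing and ingoing amplitudes are $KR-i\Pi$ and $KR+i\Pi$, and we impose

$$
KR-i\Pi=-\mathcal R\,(KR+i\Pi)\qquad\text{at }r=r_0. \tag{5}
$$

For $\mathcal R=1$ this is a Dirichlet wall. For $|\mathcal R|<1$ it reads $\Pi=-i\zeta KR$, where $\zeta=(1+\mathcal R)/(1-\mathcal R)$ has positive real part. By a *mode* we mean a nonzero separated solution that obeys Eq. (5) and is outgoing at infinity.

## 4 Structure of quasi-normal modes and echoes

### 4.1 Asymptotic and near-horizon solutions

For $\operatorname{Im}\omega\ge0$ and $\omega\ne0$, the outgoing solution is fixed by

$$
R=r^{-1+2iM\omega}e^{i\omega r}\big(1+O(1/r)\big),\qquad 0\le\arg\omega+\arg r\le\pi. \tag{6}
$$

By the theory of irregular singular points [15], this expansion may be differentiated. The solution is analytic in $(\omega,\lambda,a)$, including near real nonzero $\omega$. For real $\omega$ its conserved flux on $r>r_+$ is $\operatorname{Im}(\bar R\Pi)=\omega$.

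Near the horizon, put $z=(r-r_+)/2b$, $K_+=K(r_+)$ and $\vartheta=K_+/2b=(\omega-m\Omega)/2\kappa$. For $\vartheta$ near a nonzero real value,

$$
R=\mathcal A\,z^{i\vartheta}\big(1+O(z)\big)+\mathcal B\,z^{-i\vartheta}\big(1+O(z)\big). \tag{7}
$$

At real frequency, flux conservation gives $K_+(|\mathcal A|^2-|\mathcal B|^2)=\omega$. Hence

$$
Z\equiv\Big|\frac{\mathcal B}{\mathcal A}\Big|^2-1=-\frac{\omega}{K_+|\mathcal A|^2}. \tag{8}
$$

The solution that is purely ingoing at the horizon is $\bar{\mathcal B}R-\mathcal A\bar R$. So $1+Z$ is also the usual flux reflection coefficient for a wave sent in from infinity. For $\omega>0$, it exceeds one exactly in the superradiant window. Section 5 shows that $\mathcal A\neq0$ there; outside the window this follows from flux conservation.

### 4.2 Boundary conditions and QNMs

Fix $(\ell,m)$ and a constant $\mathcal R\ne0$. Take a compact real interval that avoids $0$, $m\Omega$ and the zeros of $\mathcal B$, and define near it

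$$
\Lambda(\omega)=\ln\Big(-\mathcal R\,\frac{\mathcal B}{\mathcal A}\Big),\qquad \Delta t=\frac1\kappa\ln\frac{2b}{\epsilon}.
$$

For $\operatorname{Im}\omega=O(1/\Delta t)$, inserting Eq. (7) into Eq. (5) gives

$$
\exp\big[i(\omega-m\Omega)\Delta t+\Lambda(\omega)\big]=1+O(\epsilon).
$$

Let $\varpi_k=m\Omega+2\pi k/\Delta t$, with $k$ an integer, lie in the interval. Write $\omega=\varpi_k+[i\Lambda(\varpi_k)+y]/\Delta t$. For bounded $y$ the condition becomes $e^{iy}=1+O(1/\Delta t)$. By Rouché's theorem it has exactly one root near $y=0$ when $\epsilon$ is small, and that root is $O(1/\Delta t)$. Therefore

$$
\operatorname{Re}\omega_k=\varpi_k-\frac{\operatorname{Im}\Lambda(\varpi_k)}{\Delta t}+O(\Delta t^{-2}),\qquad
\operatorname{Im}\omega_k=\frac{\ln\big[|\mathcal R|^2(1+Z(\varpi_k))\big]}{2\Delta t}+O(\Delta t^{-2}). \tag{9}
$$

This is the familiar cavity condition [6, 16], with an error estimate. It does not assume $M\omega\ll1$, and the spectrum of [3] is its static, low-frequency form. To control the growth of the echoes, we must now bound $Z$.

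## 5 Bound on the gain per echo

In this section $0<\omega<m\Omega$ and we choose units with $r_c=1$. Then $p=2\omega$ and $\vartheta<0$. With $u=1-M$ and $v=1+M$, we have $0<M<1$ and $0<b<u$.

### 5.1 Continuation through the horizon

Continue $R$ through the upper half $r$-plane to the interval $(r_-,r_+)$. Then $z^{\pm i\vartheta}$ becomes $e^{\mp\pi\vartheta}|z|^{\pm i\vartheta}$. The conserved flux on this interval is

$$
\operatorname{Im}(\bar R\Pi)=K_+\big(|\mathcal A|^2e^{2\pi|\vartheta|}-|\mathcal B|^2e^{-2\pi|\vartheta|}\big)=-\omega\,e^{2\pi|\vartheta|}D, \tag{10}
$$

where, by Eq. (8),

$$
D=\frac1Z-\Big(1+\frac1Z\Big)e^{-4\pi|\vartheta|}. \tag{11}
$$

Here $1/Z$ stands for $|K_+||\mathcal A|^2/\omega$. A positive lower bound on $D$ thus gives both $\mathcal A\ne0$ and $Z<1/D$.

### 5.2 A monotone quantity on a complex line

Take the line $r=M+i\rho$ with $\rho\ge0$, and let a dot denote $d/d\rho$. On it,

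$$
P\equiv-\Delta=\rho^2+b^2,\qquad N\equiv1-r^2=|N|e^{-i\delta},
$$

$$
N_1\equiv\operatorname{Re}N=\rho^2+uv,\qquad |N|^2=(\rho^2+u^2)(\rho^2+v^2).
$$

Since $K=-\omega N$, the functions $w=N^{1/2}R$ and $Y=P\dot w/N$ satisfy

$$
\dot w=\frac NP\,Y,\qquad \dot Y=\Big(\frac{\omega^2N}{P}+\frac{\lambda+\sigma}{N}\Big)w, \tag{12}
$$

where

$$
\sigma=\frac{d}{d\rho}\Big(\frac{P\dot N}{2N}\Big)-P\Big(\frac{\dot N}{2N}\Big)^2=\frac{3P}{N^2}-\frac{2b^2+2iM\rho}{N}.
$$

The angle $\varphi=\operatorname{Im}\operatorname{artanh}r$ increases from $0$ to $\pi/2$ along the line, with

$$
\dot\varphi=\operatorname{Re}\frac1N,\qquad \sin2\varphi=\frac{2\rho}{|N|},\qquad \sin\delta=M\sin2\varphi,\qquad \frac1{|N|}=\frac{\cos\delta+\cos2\varphi}{2uv}. \tag{13}
$$

We write $\langle\cdot\rangle$ for the average over $\varphi$, and define

$$
S=\sin^22\varphi,\qquad q=\frac{P}{|N|^2},\qquad j=q-\frac{b^2}{N_1},\qquad h=2j(1-2M^2S)+2M^2S(1-4q). \tag{14}
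$$

Taking real parts, and using $\cos3\delta=\cos\delta\,(1-4\sin^2\delta)$, gives

$$
\operatorname{Re}\frac NP=\frac{\dot\varphi}{q},\qquad \operatorname{Re}\frac\sigma N=\dot\varphi\,(q+h).
$$

We first collect some bounds on these functions. Put $q_*=1/v^2$ and $\xi=1-q/q_*$. Then

$$
S\le4q,\qquad 0<q\le q_*,\qquad 0\le j\le q,\qquad 4j\le M+4\xi. \tag{15}
$$

The first two follow from the definitions and $b<u$. The others are affine in $b^2$, so it suffices to check them at the endpoints.

- At $b=0$, we have $j=q\le1/4$. Hence $4\xi\ge4-v^2\ge1-M$.
- At $b=u$, we have $\xi=\rho^2q$ and $j=q(M^2+2Mu\rho^2/N_1)$. Now use $M^2q\le M/4$ and $2Mu/N_1\le1$.

Since $1-2y\ge-y^2$, Eq. (15) gives $j(1-2M^2S)\ge-qM^4S$. Therefore

$$
h\ge-2M^2S\big[(4+M^2)q-1\big],\qquad h\ge-\tfrac38-\tfrac34q. \tag{16}
$$

To deduce the second inequality from the first, set $S=1$ and compare the two linear functions of $q$ at $0$ and at $q_*$. At $q_*$ the comparison is $2M^2(3-2M)\le9M/4\le3/4+3v^2/8$.

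By Eqs. (3) and (16), $\lambda+q+h>0$. We can therefore define $f(\varphi)>0$ by

$$
pf+qf^2=\lambda+q+h. \tag{17}
$$

Now consider $F=-\operatorname{Re}(\bar wY)$. Equation (12) and the inequality of arithmetic and geometric means give

$$
-\dot F=\dot\varphi\Big[\frac{|Y|^2}{q}+\Big(\frac{\omega^2}{q}+\lambda+q+h\Big)|w|^2\Big]\ge2\dot\varphi\Big(\frac\omega q+f\Big)F. \tag{18}
$$

Both endpoint values of $F$ are known. At $\rho=0$, $N$ is real and $\dot N$ is imaginary. So $F(0)=-\operatorname{Im}(\bar R\Pi)=\omega e^{2\pi|\vartheta|}D$. At large $\rho$, Eq. (6) gives $F\sim\omega e^{-2\omega\rho-2\pi M\omega}$. Moreover,

$$
2\int_0^\rho\frac{\omega N_1}{P}\,d\rho=2\omega\rho+\frac{\pi\omega(uv-b^2)}{b}+o(1),\qquad
\frac{\pi\omega(uv-b^2)}{b}-2\pi M\omega=2\pi|\vartheta|.
$$

Since $\dot\varphi/q=N_1/P$, the factors $\omega e^{2\pi|\vartheta|}$ cancel when Eq. (18) is integrated. We obtain $D\ge e^{\pi\langle f\rangle}$, and hence

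$$
Z<e^{-\pi\langle f\rangle}. \tag{19}
$$

A closed form follows directly. Equations (3), (16) and (17) give $f\ge1/2$. Using $q\le1$, they then give $f^2+pf\ge\lambda-1/8$. Thus

$$
Z<\exp\Big[-\frac\pi2\Big(\sqrt{p^2+4\lambda-\tfrac12}-p\Big)\Big]. \tag{20}
$$

### 5.3 The universal constant

We now show that $\langle f\rangle>1$. The root of Eq. (17) decreases with $p$, and $p\le\lambda$. So $f\ge1+g$, where $g>-1$ solves

$$
(\lambda+2q+qg)\,g=h.
$$

The function $g$ has the sign of $h$. The second inequality in Eq. (16), with $\lambda\ge3/4$, shows that $g\ge-1/2$. Rewrite its equation as

$$
(\lambda+2q_*)\,g=h-L,\qquad L=qg^2-2q_*\xi g. \tag{21}
$$

It suffices to prove $\langle L\rangle<\langle h\rangle$.

**The average of $h$.** From Eq. (14),

$$
\frac h2=\Big[M^2S+\frac S4(1-6M^2S)\Big]+\frac{b^2}{|N|^2}(1-6M^2S)-\frac{b^2}{|N|\cos\delta}(1-2M^2S).
$$

Substitute for $1/|N|$ from Eq. (13). Terms odd in $\cos2\varphi$ average to zero, while $\langle S\rangle=1/2$ and $\langle S^2\rangle=3/8$. The three terms average to $(2-M^2)/16$, $b^2(6-17M^2+9M^4)/(16u^2v^2)$ and $-b^2/2$. Since $b<u$,

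$$
\langle h\rangle=\frac{2-M^2}{8}\Big[1-\frac{b^2(1+M^2)}{u^2v^2}\Big]>\frac{Mq_*}{4}(2-M^2). \tag{22}
$$

**Points where $h\ge0$.** Here $0\le g\le h/(3/4+2q)$. We claim that $g\le G\equiv\frac25(M+4\xi)$.

If $q\ge1/4$, then $h\le2j$. So $g\le8j/5\le G$ by Eq. (15).

If $q\le1/4$, then $j\le q$ and $S\le4q$ give $h\le2q[1+4M^2(1-4q)]$. Using $4M^2\le v^2$,

$$
g\le\tfrac25\big[1+v^2(1-4q)\big]=\tfrac25(v^2-3+4\xi)\le G.
$$

Now $L\le q_*g(g-2\xi)$, which is convex in $g$ and vanishes at $g=0$. At the other endpoint,

$$
G(G-2\xi)=\tfrac1{25}(M+4\xi)(4M-4\xi)\le M^2/4.
$$

Hence $L\le q_*M^2/4$.

**Points where $h<0$.** Equation (16) forces $q>1/5$. So $\lambda+q(2+g)>1$, and

$$
|g|\le|h|\le2M^2Sq_*(3-2M-4\xi).
$$

Using $|g|\le1/2$ and $Mq_*\le1/4$,

$$
L\le\tfrac12q_*|g|(1+4\xi)\le M^2q_*^2S\,(3-2M-4\xi)(1+4\xi)\le\tfrac14Mq_*S\,(2-M)^2.
$$

Since $M\le(2-M)^2$, both cases are covered by $L\le\frac14Mq_*[(1-S)M+S(2-M)^2]$. Averaging gives

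$$
\langle L\rangle\le\frac{Mq_*}{8}(4-3M+M^2)\le\frac{Mq_*}{4}(2-M^2). \tag{23}
$$

Equations (21)–(23) give $\langle g\rangle>0$. By Eq. (19),

$$
\boxed{\,Z<e^{-\pi}\,} \tag{24}
$$

for every black hole of Section 3.1 and every superradiant mode. Non-superradiant modes have $Z\le0$, and negative frequencies follow by complex conjugation.

### 5.4 Large azimuthal numbers

The bound (20) is asymptotically exact. Fix $M$ and $b$, and let $p\to\infty$ with $\lambda/p$ bounded. Put

$$
U=w-Y/\omega,\qquad V=w+Y/\omega,\qquad X=V/U,\qquad \Gamma=\frac{\lambda+\sigma}{pN}.
$$

Equation (12) becomes

$$
\frac{\dot U}{U}=-\frac{\omega N}{P}-\Gamma(1+X),\qquad \dot X=\frac{pN}{P}X+\Gamma(1+X)^2,
$$

with $X\to0$ as $\rho\to\infty$. We have $\operatorname{Re}(N/P)\ge1$ and $|\Gamma|\le C/(1+\rho^2)$ for a constant $C$. So $|X|$ increases with $\rho$ whenever $4C/p<|X|\le1$. Integrating inward from infinity shows that $|X|\le4C/p$ everywhere, once $p>4C$.

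Since $F=\omega|U|^2(1-|X|^2)/4$, the endpoint values of Section 5.2 now give

$$
\ln D=2\operatorname{Re}\int_0^\infty\Gamma(1+X)\,d\rho+\ln\big(1-|X(0)|^2\big)=\frac{\pi\lambda}{p}+O(1/p).
$$

The factor $e^{-4\pi|\vartheta|}$ in Eq. (11) is exponentially small in $p$. Hence

$$
Z=e^{-\pi\lambda/p}\big(1+O(1/p)\big), \tag{25}
$$

which has the form of Schwinger's pair-creation factor [17].

It remains to minimize $\lambda/p$. In Eq. (2), set $x=\tanh(y/c^{1/3})$ and $\tau=n/c^{1/3}$. Then $p=2c^{2/3}\sqrt\tau$ and

$$
\frac{\lambda}{c^{2/3}}\int\operatorname{sech}^2\!\Big(\frac{y}{c^{1/3}}\Big)\Theta^2dy=\int\Big[\Theta_y^2+\Big(\tau+c^{2/3}\tanh^2\frac{y}{c^{1/3}}\Big)^2\Theta^2\Big]dy. \tag{26}
$$

Let $E_c(\tau)$ be the bottom of the $L^2(dy)$ spectrum of the form on the right. Then $\lambda\ge c^{2/3}E_c(\tau)$. As $c\to\infty$, the potential increases to $(\tau+y^2)^2$. So $E_c(\tau)$ increases to the ground-state energy $E(\tau)$ of the quartic oscillator $-\partial_y^2+(\tau+y^2)^2$, known as the Montgomery operator [18]. By Dini's theorem the convergence is uniform for bounded $\tau\ge0$. Define

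$$
\mu_*=\inf_{\tau>0}\frac{E(\tau)}{2\sqrt\tau}.
$$

At $\tau=1/2$, a Gaussian trial function with mean square width $3/10$ gives $E\le\frac56+\frac14+\frac3{10}+\frac{27}{100}=\frac{124}{75}$. Thus $\mu_*\le124/(75\sqrt2)<1.17$.

Let $Z_m$ be the supremum of $Z$ over all black holes, $\ell$ and $\omega$ at fixed $m$.

For an upper bound, take any sequence of superradiant modes with $m\to\infty$. Then $\lambda\to\infty$, because $\lambda\ge n^2$ and $\lambda\ge c^{2/3}E_c(0)$. Along the terms with $\lambda\ge2p$, Eq. (20) gives $Z\le e^{-2\pi+o(1)}$. Along the others, $n^2<2p$ implies $\tau^3<16$, and so $c\to\infty$. Then $\lambda/p\ge\mu_*-o(1)$, and Eq. (20) gives $Z\le e^{-\pi\mu_*+o(1)}$.

For a lower bound, fix $\tau$, $M$ and $b$. For each $m$, solve $m=c+\tau c^{1/3}$ for $c$, and choose $a=\sqrt{c/n}$, $\omega=c/a$ and $Q=a^2-M^2+b^2$. This keeps $r_c=1$. Compactly supported trial functions in Eq. (26) show that $\lambda/p\to E(\tau)/(2\sqrt\tau)$ for $\ell=m$, and Eq. (25) applies. Together the two bounds give

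$$
\boxed{\ \lim_{m\to\infty}Z_m=e^{-\pi\mu_*}>\frac1{40}\ } \tag{27}
$$

## 6 Stability of the ringdown

Equation (9) describes one family of modes at fixed $(\ell,m)$. To prove stability, we must exclude all modes at a fixed membrane position. We return to general units and let the reflectivity depend on $m$ and $\omega$. We assume only that it is holomorphic for $\operatorname{Im}\omega>0$ and that $|\mathcal R|\le\mathcal R_{\max}<1$ for $\operatorname{Im}\omega\ge0$. Suppose that

$$
\frac{1+\mathcal R_{\max}^2}{1-\mathcal R_{\max}^2}\le(1+2e^\pi)\exp\Big(-\frac{6400\,\epsilon}{\kappa^2r_+^3}\Big). \tag{28}
$$

We will show that **there is then no mode with $\operatorname{Im}\omega\ge0$ and $\omega\ne0$, for any multipole.** A subscript $0$ denotes a value at the membrane.

### 6.1 Real frequencies

Suppose there is a mode with real $\omega\neq0$, for any value of $\mathcal R$ in the allowed disc. By conjugation we may take $\omega>0$. Its flux is $\omega=-K_0|R_0|^2\operatorname{Re}\zeta$. So $K_0<0$, the mode is superradiant, and $r_0<r_c$.

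On $(r_+,r_c)$ define

$$
\mathcal E=\frac{|\Pi|^2+K^2|R|^2}{2\omega|K|}.
$$

Equations (5), (7) and (24) give

$$
\mathcal E(r_0)=\frac{1+|\mathcal R|^2}{1-|\mathcal R|^2},\qquad \mathcal E(r_+)=1+\frac2Z>1+2e^\pi. \tag{29}
$$

From Eq. (1),

$$
2\omega\,\mathcal E'=\frac{K'}{K^2}\big(|\Pi|^2-K^2|R|^2\big)+\frac{2\lambda}{|K|}\operatorname{Re}(\bar R\Pi).
$$

Since $K'\le p\le\lambda$, it follows that

$$
|(\ln\mathcal E)'|\le2\lambda/|K_0|\qquad\text{on }(r_+,r_0). \tag{30}
$$

We need a bound on $\lambda/|K_0|$ that is independent of the mode.

First, $|R|$ is decreasing for $r\ge r_c$. To see this, follow a vertical line $r=r_1+i\rho$ with $r_1\ge r_c$. Along it,

$$
\frac{d}{d\rho}\operatorname{Re}(\bar R\Pi)=\frac{\operatorname{Im}\Delta}{|\Delta|^2}|\Pi|^2+\operatorname{Im}\Big(\frac{K^2}{\Delta}\Big)|R|^2.
$$

Both coefficients are positive. For the second, this is because

$$
0<\arg(r+r_c)<\arg(r-r_\pm)<\arg(r-r_c)\le\pi/2.
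$$

Since $\bar R\Pi\to0$ as $\rho\to\infty$, its real part is negative at $\rho=0$.

Thus $W=-\Delta|R|'$ is positive for $r\ge r_c$. For all real $r>r_+$ it obeys

$$
-W'=\Big(\lambda-\frac{K^2}{\Delta}\Big)|R|+\frac{\omega^2}{\Delta|R|^3}. \tag{31}
$$

Put $\eta=\kappa r_+/5<1/5$, and consider the interval $r_c\le r\le(1+\eta)r_c$. On it $\Delta\ge2b(r-r_c)$. Equations (3) and (4) give $K^2\le(11/5)^2\lambda a^2(r-r_c)^2/r_c^2$, so $K^2/\Delta\le\lambda/2$. The inequality of means then bounds the right side of Eq. (31) below by $4(\lambda/6)^{3/4}(\omega^2/\Delta)^{1/4}$. Integrating, with $\Delta\le(6r_c/5)^2$ and $\lambda\ge3/4$, yields

$$
W(r_c)^2\ge\tfrac34\lambda\,\omega\,\eta^2r_+.
$$

On $(r_+,r_c)$, the function $K^2-\lambda\Delta$ decreases through a single zero $r_t$. Between $r_t$ and $r_c$, Eq. (31) gives $|\Pi|\ge W\ge W(r_c)$. Below $r_t$, the quantity $|\Pi|^2+(K^2-\lambda\Delta)|R|^2$ increases inward, because its derivative is $(K^2-\lambda\Delta)'|R|^2$. In either case $|\Pi_0|^2+K_0^2|R_0|^2\ge W(r_c)^2$.

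Equation (28) implies $\mathcal E(r_0)<48$. Therefore

$$
\frac{\lambda}{|K_0|}<\frac{128}{\eta^2r_+}=\frac{3200}{\kappa^2r_+^3}.
$$

Equations (29) and (30) now contradict Eq. (28). So there is no real mode.

### 6.2 Complex frequencies

We use a continuity argument in the spirit of Hartle and Wilkins [19]. Fix $m$, and lower $a$ to zero while adjusting $Q$ to keep $r_\pm$ fixed. This increases $\kappa$, so Eq. (28) continues to hold. The values of $\zeta$ stay in a compact subset of the right half-plane. We first show that the growing modes of this family cannot escape to infinity or to $\omega=0$.

**The frequency is bounded.** By Eq. (2), $\lambda=\lambda_1-2am\omega+a^2\omega^2\beta$ for some $\lambda_1\ge0$ and $0\le\beta\le1$. Multiply the radial equation by $\bar\omega\bar R$, integrate, and take the imaginary part:

$$
-\operatorname{Im}\omega\int_{r_0}^\infty\Big\{\Delta|R'|^2+\Big[\lambda_1-\frac{a^2m^2}{\Delta}+|\omega|^2\Big(\frac{(r^2+a^2)^2}{\Delta}-a^2\beta\Big)\Big]|R|^2\Big\}dr=\operatorname{Re}(\zeta K_0\bar\omega)\,|R_0|^2.
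$$

The square bracket is positive when $|\omega|r_+^2>a|m|$. The right side is non-negative when $|\omega|$ is large, or when $am=0$. So growing modes have bounded $|\omega|$, and none exists if $am=0$. From now on $m\ne0$.

**The separation constant is bounded.** The angular operator differs from the Legendre operator by a term of norm $O(|\omega|)$. Hence $\lambda=\ell(\ell+1)+O(|\omega|)$ for some $\ell\ge|m|$.

Follow the ray $r=r_0+se^{i\psi}$, with $\psi=\pi/4-\frac12\arg\omega$. The solution (6) decays along it, and

$$
\int_0^\infty\Big[e^{-i\psi}\Delta|R_s|^2+e^{i\psi}\Big(\lambda-\frac{K^2}{\Delta}\Big)|R|^2\Big]ds=i\zeta K_0|R_0|^2.
$$

Here $|\psi|\le\pi/4$, and $\arg\Delta$ lies between $0$ and $2\psi$. Also,

$$
-e^{i\psi}K^2/\Delta=e^{-i\psi}|\omega|^2s^2+O\big(|\omega|^2s+|\omega|+(1+s^2)^{-1}\big).
$$

On taking real parts, the first term absorbs the error $|\omega|^2s$ at a cost $O(|\omega|^2)$. We find

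$$
\int_0^\infty\big[(1+s^2)|R_s|^2+\ell(\ell+1)|R|^2\big]ds\le C|R_0|^2+C\int_0^\infty\Big(|\omega|+\frac1{1+s^2}\Big)|R|^2ds, \tag{32}
$$

with $C$ uniform over the family. Since $|R_0|^2\le2\|R\|\,\|R_s\|$, this bounds $\ell$.

**The frequency stays away from zero.** Suppose $\omega\to0$ along a sequence of growing modes, normalized by $R_0=1$. Pass to a subsequence on which $a$, $\psi$, $\zeta$ and $\ell$ converge. The solutions then converge locally uniformly. Equation (32) bounds their $L^2$ norms, because the large-$s$ part of the last integral can be absorbed on the left.

The limit is a static solution that is square integrable along a ray. It must therefore be the one that falls off as $r^{-\ell-1}$. With $R_0=1$, this solution is real on the real axis. But the boundary condition gives $\Pi_0=i\zeta am$, which is real only if $a=0$. In that case $\Pi_0=0$, and integration by parts gives $\int[\Delta|R'|^2+\ell(\ell+1)|R|^2]dr=0$. This is a contradiction.

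These estimates and Section 6.1 confine the growing modes $(\omega,\lambda)$ to a compact subset of $\{\operatorname{Im}\omega>0\}\times\mathbb C$. So the set of spins that possess such a mode is closed.

This set is also open. Modes are the common zeros of two holomorphic functions: the Wronskian of the angular solutions regular at the two poles, and $\Pi_0+i\zeta K_0R_0$. A compact analytic subset of $\mathbb C^2$ is finite. An isolated zero of a holomorphic map $\mathbb C^2\to\mathbb C^2$ has positive degree, and so survives small perturbations [20].

The set does not contain $a=0$, so it is empty. This completes the proof.

### 6.3 How much absorption is needed

Equation (28) holds for small $\epsilon$ whenever $\mathcal R_{\max}^2<1/(1+e^{-\pi})$. For example, it holds if

$$
|\mathcal R|^2\le0.95,\qquad \epsilon\le10^{-5}\kappa^2r_+^3.
$$

The second condition is mild. For a stellar-mass black hole away from extremality, the value $\epsilon\sim10^{-18}\,$m used in [3] meets it by many orders of magnitude.

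Conversely, take a constant reflectivity with $|\mathcal R|^2\ge40/41$. Section 5.4 supplies a black hole with $Q>0$ and a frequency at which $Z>1/40$. By Eq. (9), this black hole has growing modes for every sufficiently small $\epsilon$.

The threshold absorption $1-|\mathcal R|^2$ that stabilizes the whole family as $\epsilon\to0$ therefore lies between $1/41\simeq2.4\%$ and $1/(1+e^\pi)\simeq4.1\%$.

## 7 Discussion

We have extended the analytic treatment of scalar echoes in [3, 7] beyond low frequencies, for arbitrary tidal charge and sub-extremal spin. The growth of the amplification with tidal charge seen in [8] is bounded, but it reaches more than six times the Kerr value. The $0.4\%$ absorption that suffices for Kerr [6] therefore does not suffice on the brane.

Even for a perfect mirror, Eqs. (9) and (24) limit the growth rate of the echo modes to

$$
\operatorname{Im}\omega_k\le\frac{\ln(1+e^{-\pi})}{2\Delta t}+O(\Delta t^{-2}).
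$$

To leading order, their amplitude needs more than 47 echo periods to grow by a factor $e$.

Setting $Q=0$ in Eq. (24) gives $S(a,M)^2\le1+e^{-\pi}$ for every $a<M$. The maximal amplification thus stays finite in the extremal limit, which answers the question left open in [10].

Three limitations remain. We have found the exact supremum of $Z$ only as $m\to\infty$; over all $m$ it lies between $e^{-\pi\mu_*}$ and $e^{-\pi}$. Section 6 proves the absence of growing separated modes, which is weaker than boundedness of general solutions. Finally, the results concern a neutral scalar field on the brane. Gravitational waves are amplified far more strongly already in Kerr, and their treatment on the brane requires the bulk perturbations as well.
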